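\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}

\begin{document}

\title[On-Line Selection of Order Patterns]
{The Price of On-Line Selection for Partially Ordered Patterns in a Random Sample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
From a sequence of independent observations with a common continuous
distribution, one must select $k$ terms that obey a prescribed system of
pairwise comparisons. For every such system we determine the optimal expected
time of on-line selection up to a universal constant. We then show that this
time exceeds the expected time needed by a prophet by a factor of order at most
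$\sqrt{\log k}$, and that this order is attained.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{pattern} $P$ we mean a strict partial order $\prec$ on the set of
\emph{labels} $[k]=\{1,\ldots,k\}$. A \emph{copy} of $P$ in a real sequence
$x_1,x_2,\ldots$ is a subsequence $x_{t_1},\ldots,x_{t_k}$, with
$t_1<\cdots<t_k$, such that
\[
x_{t_i}<x_{t_j}\quad\text{whenever } i\prec j .
\]
These are the partially ordered patterns of enumerative combinatorics
\citep[see][]{Kit}. The chain $1\prec2\prec\cdots\prec k$ gives increasing
subsequences, the zigzag $1\prec2\succ3\prec\cdots$ gives alternating
subsequences, and a general total order gives a permutation pattern.

Let $X_1,X_2,\ldots$ be independent with a common continuous distribution, which
we may take to be uniform on $[0,1]$. A prophet who sees the whole sequence needs
\[
T(P)=\min\{n: X_1,\ldots,X_n \text{ contains a copy of } P\}
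\]
observations. An on-line selector must accept or reject each observation when it
arrives. A \emph{policy} is thus a sequence of stopping times
$1\le\tau_1<\cdots<\tau_k$ for $\FF_t=\sigma\{X_1,\ldots,X_t\}$ such that
$X_{\tau_1},\ldots,X_{\tau_k}$ is almost surely a copy of $P$. We write $V(P)$
for the infimum of $\E[\tau_k]$ over all policies, and we call $V(P)/\E[T(P)]$
the \emph{price} of on-line selection.

Selector and prophet have so far been compared one class of patterns at a time.
From $n$ observations, \citet{SS} select an increasing subsequence of
asymptotically optimal length $\sqrt{2n}$, against the prophet's $2\sqrt n$.
\citet{AS11} found the same ratio for unimodal subsequences. For alternating
subsequences, \citet{ACSS} obtained the rate $2-\sqrt2$, against the prophet's
$2/3$. Central limit theorems and finer expansions followed
\citep{AS14,ANS,GS}. The formulation in terms of time is that of \citet{AMS},
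who showed that $V\sim k^2/2$ for the increasing pattern. Most recently,
\citet{ADT} found a Bellman recursion for every permutation pattern, and they
raised the question of how the gap between selector and prophet depends on the
structure of the pattern. For permutations both times have order $k^2$
\citep[see also][Section 5]{HK}.

In each of these problems the price is bounded, so one may suspect that there is
a universal prophet inequality behind them. We show that there is one, but that
it necessarily carries a factor $\sqrt{\log k}$.

The \emph{height} and \emph{width} of $P$ are the largest sizes of a chain and of
an antichain. The \emph{range} of $P$ is the least integer $b\ge1$ such that
$|i-j|\le b$ whenever $j$ covers $i$, that is, whenever $i\prec j$ with nothing
strictly between them in $P$. We set
\[
d(P)=\min\{\text{height},\ \text{width},\ \text{range}\}\le k .
\]
Throughout, $c$ and $C$ are positive universal constants whose values may change
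from line to line.

\begin{theorem}[Price of On-Line Selection]\label{th:price}
For every pattern $P$ one has
\[
\E[T(P)]\le V(P)\le C\sqrt{\log (2d(P))}\;\E[T(P)].
\]
Conversely, for each $m\ge1$ there is a pattern $P_m$ with fewer than $16^m$
labels and with $d(P_m)<2^m$ such that
\[
V(P_m)\ge \frac{\sqrt m}{76}\,\E[T(P_m)].
\]
In particular, the largest price among patterns with at most $k$ labels has exact
order $\sqrt{\log k}$ as $k\to\infty$.
\end{theorem}

Every permutation has width one, and every word of ups and downs, periodic or
not, has range one. The theorem therefore gives a common reason for the bounded
prices that were found before. Unimodal subsequences are discussed in
Section~\ref{se:obs}.

The proof compares both players with one deterministic quantity,
\begin{equation}\label{eq:Phi}
\Phi(P)=\min\bigg\{\sum_{i=1}^k\frac1{a_i}:\ a_i>0,\ \
\sum_{i\in L}a_i\le1\text{ for every chain $L$ of $P$}\bigg\}.
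\end{equation}
The constraints describe the chain polytope of \citet{Sta}. With $\log(1/a_i)$
in place of $1/a_i$, one has the entropy program that \citet{KK} used for sorting.

\begin{theorem}[Optimal On-Line Time]\label{th:online}
For every pattern $P$ one has
\[
c\,\Phi(P)\le V(P)\le\Phi(P).
\]
If $P$ is naturally labeled, so that $i\prec j$ implies $i<j$, then
$V(P)\ge\Phi(P)/2$.
\end{theorem}

\begin{theorem}[Lower Tail of the Prophet's Time]\label{th:prophet}
For every pattern $P$ one has
\[
\P\bigg(T(P)\le\frac{c\,\Phi(P)}{\sqrt{\log(2d(P))}}\bigg)\le e^{-\sqrt{\Phi(P)}} .
\]
\end{theorem}

To interpret \eqref{eq:Phi}, consider a selector who assigns to each label a
fixed window of length $a_i$ and simply waits for an observation in that window.
For the zigzag, the choice $a_i=1/2$ is the ``maximally timid'' strategy of
\citet{ACSS}. Theorem~\ref{th:online} says that such a strategy is always optimal
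up to a constant factor. The value $\Phi$ is often easy to find. It is $k$ for an
antichain and $k^2$ for a chain, so the constants $1$ and $1/2$ in
Theorem~\ref{th:online} cannot be improved. It is additive over disjoint unions,
and it does not depend on the labeling.

We prove Theorem~\ref{th:online} first. Its proof yields a volume inequality that
applies to the prophet as well. In Section~\ref{se:prophet} we combine this with
an interpolation estimate to get Theorem~\ref{th:prophet}, and in
Section~\ref{se:price} we construct the patterns $P_m$.

\section{Proof of Theorem \ref{th:online}}\label{se:online}

We abbreviate $\Phi(P)$ by $\Phi$, we set $\tau_0=0$, and we take the maximum of
the empty set to be $0$. The minimum in \eqref{eq:Phi} is attained, since the
objective tends to infinity when some $a_i$ tends to $0$. We fix a minimizer
$(a_i)$ for this section and the next.

\subsection*{A Policy with Fixed Windows}

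Let $\alpha_i$ be the maximum of $\sum_{j\in L}a_j$ over the chains $L$ that lie
strictly below $i$. Then $\alpha_i+a_i\le1$, and $j\prec i$ implies
$\alpha_j+a_j\le\alpha_i$. This representation of a point of the chain polytope
by intervals is the one used by \citet{CFJJM}. It follows that
\[
\tau_i=\min\{t>\tau_{i-1}:\alpha_i<X_t<\alpha_i+a_i\}
\]
defines a policy. Its expected duration is $\sum_i1/a_i$, so $V(P)\le\Phi$.

\subsection*{Naturally Labeled Patterns}

Suppose that $P$ is naturally labeled, and take a policy with
$\E[\tau_k]<\infty$. Put
\[
\mu_i=\E[\tau_i-\tau_{i-1}],\qquad M_i=\max\{X_{\tau_j}:j\prec i\},\qquad
z_i=X_{\tau_i}-M_i\ge0 .
\]
The event $\{\tau_{i-1}<t\le\tau_i\}$ is in $\FF_{t-1}$, and on this event $M_i$
is known at time $t-1$. Hence
\begin{equation}\label{eq:smallball}
\P(z_i\le\epsilon)\le\sum_{t\ge1}\P(\tau_{i-1}<t\le\tau_i,\ 0\le X_t-M_i\le\epsilon)
\le\epsilon\mu_i ,
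\end{equation}
and integration gives $\E[z_i]\ge1/(2\mu_i)$. The sum of the $z_i$ along a chain
is at most $1$, so the numbers $1/(2\mu_i)$ are feasible in \eqref{eq:Phi}. Thus
$2\E[\tau_k]\ge\Phi$.

\subsection*{Dual Weights}

A general labeling calls for a different argument. Put $w_i=1/a_i\ge1$. The
constraints in \eqref{eq:Phi} are linear, so there are Lagrange multipliers
$\lambda_L\ge0$, indexed by the chains, such that
\begin{equation}\label{eq:KKT}
w_i^2=\sum_{L\ni i}\lambda_L\quad\text{for all } i,
\qquad\text{and}\qquad
\sum_{i\in L}a_i=1\quad\text{if }\lambda_L>0 .
\end{equation}
If we multiply the first identity by $a_i$ and sum over $i$, we find
\begin{equation}\label{eq:total}
\sum_L\lambda_L=\sum_iw_i=\Phi,\qquad\text{and hence}\qquad w_i\le\sqrt\Phi .
\end{equation}

The \emph{weight} $u_i$ of the label $i$ is the largest power of $4$ that does not
exceed $w_i$. We call a set $I\subseteq[k]$ \emph{large} if
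$\sum_{i\in I}w_i\ge\Phi/2$. For such a set we write
\begin{equation}\label{eq:U}
U=\sum_{i\in I}u_i\ge\Phi/8,
\end{equation}
and its \emph{level sets} are the nonempty sets among
$S_s=\{i\in I:u_i\ge4^s\}$, $s=0,1,\ldots$.

For $x\in\R^I$ we define the \emph{gaps}
\begin{equation}\label{eq:gaps}
y_i=x_i-\max\{x_j:\ j\in I,\ j\prec i,\ u_j\ge u_i\},\qquad i\in I.
\end{equation}
Without the restriction $u_j\ge u_i$ this is the transfer map of \citet{Sta}.
The restriction ensures that, for each level set $S$, the gaps $(y_i)_{i\in S}$
depend only on $(x_i)_{i\in S}$. The resulting map of $\R^S$ is a bijection that
preserves Lebesgue measure, because in the order of a linear extension each
coordinate is shifted by a function of the earlier ones. The restriction also
makes the gaps longer, but the next lemma shows that this costs little.

\begin{lemma}[Gap Bound]\label{lm:gap}
If $x\in[0,1]^I$ satisfies $x_i\le x_j$ whenever $i\prec j$, then
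\[
\sum_{i\in I}u_i\sqrt{u_iy_i}\le4\Phi .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:KKT}, the sum is at most
\[
\sum_{i\in I}w_i^2\sqrt{y_i/u_i}=\sum_L\lambda_L\sum_{i\in L\cap I}\sqrt{y_i/u_i}.
\]
In view of \eqref{eq:total}, it suffices to bound each inner sum by $4$.

Write $L\cap I=\{i_1\prec\cdots\prec i_p\}$ and $g_l=x_{i_l}-x_{i_{l-1}}$, where
$x_{i_0}=0$. Let $q^-$ be the largest $l<q$ with $u_{i_l}\ge u_{i_q}$, or $0$ if
there is none. Then $y_{i_q}\le\sum_{q^-<l\le q}g_l$, and so
\[
\sqrt{y_{i_q}}\le\sum_{q^-<l\le q}\sqrt{g_l}.
\]
For fixed $l$, the indices $q$ with $q^-<l\le q$ mark the strict records of the
sequence $u_{i_l},u_{i_{l+1}},\ldots$. Each record is at least four times the
previous one, so the sum of $u_{i_q}^{-1/2}$ over these $q$ is at most
$2u_{i_l}^{-1/2}\le4\sqrt{a_{i_l}}$. Changing the order of summation gives
\[
\sum_{q}\sqrt{y_{i_q}/u_{i_q}}\le4\sum_l\sqrt{g_la_{i_l}}
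\le4\Big(\sum_lg_l\Big)^{1/2}\Big(\sum_la_{i_l}\Big)^{1/2}\le4 . \qedhere
\]
\end{proof}

\subsection*{A Volume Inequality}

In both applications of the next proposition, $x_i$ is the value of the $i$th
selection and $r_i$ is the error in a prediction of its time.

\begin{proposition}[Volume Inequality]\label{pr:volume}
Let $I$ be large. Let $(r_i,x_i)$, $i\in I$, be random points of $\R\times[0,1]$
such that $x_i\le x_j$ whenever $i\prec j$. Suppose that for each level set $S$
the vector $(r_i,x_i)_{i\in S}$ has a density bounded by $e^{2\sqrt\Phi}$. Then
\[
\E\Big[\sum_{i\in I}\sqrt{u_i|r_i|}\Big]\ge cU .
\]
\end{proposition}

\begin{proof}
Denote the expectation by $R$. We may assume that it is finite. For
$\epsilon>0$, the function
\[
f_i(r,y)=\frac1{8\epsilon}\exp\Big(-\sqrt{|r|/(\epsilon u_i)}-\sqrt{u_iy}\Big)
\]
is a probability density on $\R\times[0,\infty)$. Since the gap map preserves
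measure, the density of $(r_i,y_i)_{i\in S}$ is also bounded by $e^{2\sqrt\Phi}$.
Therefore $\E[\prod_{i\in S}f_i(r_i,y_i)]\le e^{2\sqrt\Phi}$, and by Jensen's
inequality
\[
\sum_{i\in S}\E[\log f_i(r_i,y_i)]\le2\sqrt\Phi .
\]
Multiply this inequality by $1$ for $S_0$ and by $4^s-4^{s-1}$ for each nonempty
$S_s$ with $s\ge1$, and add. The label $i$ receives the total multiplier $u_i$,
so \eqref{eq:total} gives
\[
\sum_{i\in I}u_i\,\E[\log f_i(r_i,y_i)]\le2\sqrt\Phi\,\max_{i\in I}u_i\le2\Phi .
\]
By Lemma~\ref{lm:gap} and \eqref{eq:U}, we then have
\[
U\log\frac1{8\epsilon}\le\frac R{\sqrt\epsilon}+6\Phi\le\frac R{\sqrt\epsilon}+48U .
\]
The choice $\epsilon=e^{-49}/8$ yields $R\ge\sqrt\epsilon\,U$.
\end{proof}

\subsection*{A Poisson Clock and the General Lower Bound}

Let $0=\Gamma_0<\Gamma_1<\cdots$ have independent exponential increments of mean
one, independent of the observations. Then $\Pi=\{(\Gamma_t,X_t):t\ge1\}$ is a
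Poisson process of unit intensity on $(0,\infty)\times[0,1]$. Moreover,
$\E[\Gamma_\tau]=\E[\tau]$ for any random index $\tau$ that is determined by the
observations.

Given a policy with $\E[\tau_k]<\infty$, take
\[
I=[k],\qquad x_i=X_{\tau_i},\qquad r_i=\Gamma_{\tau_i}-\Gamma_{\tau_{i-1}} .
\]
Conditionally on the observations and the clock up to the index $\tau_{i-1}$, the
pair $(r_i,x_i)$ is one of the points of a fresh copy of $\Pi$. Its conditional
probability of lying in a Borel set is thus at most the expected number of points
in that set, which is its area. By successive conditioning, $(r_i,x_i)_{i\in S}$
has a density bounded by $1$ for every $S\subseteq[k]$.
Proposition~\ref{pr:volume} and the Cauchy--Schwarz inequality now give
\[
cU\le\E\Big[\sum_i\sqrt{u_ir_i}\Big]\le\sqrt{U\,\E[\tau_k]} .
\]
Hence $\E[\tau_k]\ge c^2\Phi/8$, which proves Theorem~\ref{th:online}.

\section{Proof of Theorem \ref{th:prophet}}\label{se:prophet}

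For the prophet, the argument just given fails at one point. The waiting time of
a heavy label may be measured from the selection of a light one, and the prophet
can arrange for that selection to come just in time. We must therefore predict
the time of each label from labels that are at least as heavy. We do this by
linear interpolation, and the error will depend on how many different weights are
interleaved.

\subsection*{Reducing the Number of Scales}

Write $d=d(P)$ and $J=4+\log_4d$.

\begin{lemma}[Few Weights in Each Block]\label{lm:blocks}
There are a large set $I$ and a partition of $[k]$ into blocks of consecutive
labels with the following properties.
\begin{enumerate}[\rm(i)]
\item In each block, the labels in $I$ have at most $J$ different weights.
\item For each $s\ge0$, at most $8\Phi/16^s$ blocks contain a label of weight $4^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), it suffices to have $w_i/w_j\le16d$ whenever $i,j\in I$ lie in the same
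block.

Suppose first that $d$ is the smaller of the height $h$ and the width. We use a
single block, so (ii) follows from \eqref{eq:total}, and we take
\[
I=\{i:\ \Phi/(4k)\le w_i\le4h\}.
\]
The labels with $w_i<\Phi/(4k)$ contribute at most $\Phi/4$ to $\sum_iw_i$. By
\eqref{eq:KKT}, we also have
\[
\sum_{i:\,w_i>4h}w_i=\sum_L\lambda_L\sum_{i\in L:\,w_i>4h}a_i\le\Phi/4 ,
\]
so $I$ is large. On $I$ the ratios $w_i/w_j$ are at most $16hk/\Phi$. Since
$\Phi\ge\max\{k,h^2\}$, this is at most $16\min\{h,k/h\}$. Finally, $P$ is a union
of $h$ antichains, so $k/h$ is at most the width.

Now suppose that $d$ is the range. For an integer $j$, let $\Lambda(j)$ be the sum
of $\lambda_L$ over the chains that contain both a label $\le j$ and a label
$\ge j$. By \eqref{eq:KKT} and \eqref{eq:total},
\begin{equation}\label{eq:Lambda}
w_i^2\le\Lambda(i)\qquad\text{and}\qquad\sum_j|\Lambda(j+1)-\Lambda(j)|\le2\Phi .
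\end{equation}
A chain with $\lambda_L>0$ has $\sum_{i\in L}a_i=1$, so it is maximal, and its
successive labels differ by at most $d$. If it is counted in $\Lambda(j)$, it must
therefore meet $\{j,\ldots,j+d-1\}$. Thus
$\Lambda(j)\le\sum_{j\le i<j+d}w_i^2$, and so
$\sum_{j=1}^k\sqrt{\Lambda(j)}\le d\,\Phi$. It follows that
\[
I=\big\{i:\ w_i\ge\sqrt{\Lambda(i)}/(2d)\big\}
\]
is large.

We form the blocks from left to right. A block that starts at $j$ ends just before
the first $j'>j$ with $\Lambda(j')\notin[\Lambda(j)/2,\,2\Lambda(j)]$. Since
$\Lambda(k+1)=0$, the last block ends at $k$. Within a block the ratios of the
numbers $w_i$, $i\in I$, are at most $4d$, which gives (i). If the block that
starts at $j$ contains a label of weight $4^s$, then $16^s\le2\Lambda(j)$, and
hence $|\Lambda(j')-\Lambda(j)|\ge16^s/4$. Now (ii) follows from
\eqref{eq:Lambda}.
\end{proof}

\subsection*{An Interpolation Scheme}

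Fix $I$ and the blocks as in Lemma~\ref{lm:blocks}. Lay segments of lengths $u_i$,
$i\in I$, end to end in the order of their labels, so that they fill $[0,U]$. Let
$p_i$ be the midpoint of the segment of $i$. We call $p_i$ a \emph{site} of weight
$u_i$, and we identify each block with the union of its segments.

We define a tree of open intervals with root $(0,U)$. An interval $Q$ of the tree
that contains a site is called a \emph{cell}, and $u_Q$ denotes the largest weight
of a site in $Q$. Among the sites of weight $u_Q$ in $Q$, take the last one that
is at or to the left of the midpoint of $Q$, and the first one to the right of the
midpoint. At least one of the two exists. These are the \emph{pivots} of $Q$, and
their removal leaves two or three open intervals, the \emph{children} of $Q$.
Intervals without sites are not divided. We write $|Q|$ for the length of $Q$.
The construction has three properties.
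\begin{enumerate}[(a)]
\item Each site $p_i$ is a pivot of exactly one cell. Each endpoint of that cell is
$0$, $U$, or a pivot of an ancestor cell, and such a pivot has weight at least
$u_i$.
\item If $Q'\subsetneq Q$ are cells with $u_{Q'}=u_Q$, then $|Q'|\le|Q|/2$. Indeed,
a site of weight $u_Q$ in $Q$ that is not a pivot lies to the left of the left
pivot or to the right of the right pivot.
\item The total weight of the sites in a cell $Q$ is at most $|Q|$, since their
segments lie in the closure of $Q$.
\end{enumerate}

Now let $n>0$, and let $t_i\in(0,n)$, $i\in I$, be strictly increasing in $i$. Let
$F$ be the piecewise linear function with $F(0)=0$, $F(p_i)=t_i$ and $F(U)=n$, and
let $\nu$ be the measure on $[0,U]$ with distribution function $F$. If $p_i$ is a
pivot of the cell $Q$, and $Q$ has left endpoint $p$, we define the
\emph{interpolation error}
\begin{equation}\label{eq:error}
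r_i=t_i-F(p)-\frac{p_i-p}{|Q|}\,\nu(Q).
\end{equation}
The tree does not depend on the $t_i$. By (a), for fixed $n$ and each level set
$S$, the vector $(r_i)_{i\in S}$ is an affine function of $(t_i)_{i\in S}$. When
the labels are ordered by depth in the tree, the matrix of this function is
triangular with unit diagonal. In particular, it preserves Lebesgue measure.

\begin{proposition}[Total Interpolation Error]\label{pr:error}
For all such times $(t_i)$ one has
\[
\sum_{i\in I}\sqrt{u_i|r_i|}\le CJ^{1/4}\sqrt{Un}.
\]
\end{proposition}

For an interval $Q$, put $G(Q)=\sqrt{|Q|\,\nu(Q)}$. By the Cauchy--Schwarz
inequality, disjoint subintervals $Q_1,Q_2,\ldots$ of an interval $B$ satisfy
\begin{equation}\label{eq:super}
\sum_lG(Q_l)\le\Big(\nu(B)\sum_l|Q_l|\Big)^{1/2}\le G(B).
\end{equation}
For a cell $Q$ we also put $\rho_Q=u_Q/|Q|$. The number $J$ enters through the
following estimate.

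\begin{lemma}[Sum over Cells]\label{lm:cells}
One has $\sum_Q\rho_Q^{2/3}G(Q)\le CJ^{1/3}\sqrt{Un}$, where the sum runs over all
cells.
\end{lemma}

\begin{proof}
For $z>0$, consider the cells with $\nu(Q)>z^2|Q|$. The maximal ones among them
are disjoint, so their total length is at most $\min\{U,n/z^2\}$. Different cells
have different pivots, so by (c) the sum of $u_Q$ over all cells with
$\nu(Q)>z^2|Q|$ obeys the same bound. Therefore
\[
\sum_Q\rho_QG(Q)=\sum_Qu_Q\sqrt{\nu(Q)/|Q|}
\le\int_0^\infty\min\{U,n/z^2\}\,dz=2\sqrt{Un}.
\]
The cells with $\rho_Q>1/J$ thus contribute at most $2J^{1/3}\sqrt{Un}$ to the sum
in the lemma.

For the other cells, fix $\rho=2^{-l}/J$ with $l\ge0$. Let $\mathcal Q_s$ be the
family of cells with $u_Q=4^s$ and $\rho/2<\rho_Q\le\rho$. By (b), the cells of
$\mathcal Q_s$ are disjoint. Let $\mathcal B_s$ be the family of blocks that
contain a site of weight $4^s$. A cell of $\mathcal Q_s$ either lies in a block of
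$\mathcal B_s$ or contains an endpoint of such a block.

By \eqref{eq:super}, the sum of $G(Q)$ over cells of the first kind is at most
$\sum_{B\in\mathcal B_s}G(B)$. By Lemma~\ref{lm:blocks}(ii) and \eqref{eq:U}, there
are at most $128\,U/16^s$ cells of the second kind, and each has length at most
$2\cdot4^s/\rho$. Using \eqref{eq:super} again, we get
\[
\sum_{Q\in\mathcal Q_s}G(Q)\le\sum_{B\in\mathcal B_s}G(B)
+16\cdot2^{-s}\rho^{-1/2}\sqrt{Un}.
\]
Each block belongs to at most $J$ of the families $\mathcal B_s$, and
$\sum_BG(B)\le\sqrt{Un}$. Summation over $s\ge0$ therefore gives
\[
\sum_{Q:\ \rho/2<\rho_Q\le\rho}\rho_Q^{2/3}G(Q)
\le\big(J\rho^{2/3}+32\rho^{1/6}\big)\sqrt{Un}.
\]
The lemma follows when we sum these two geometric series over $l\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:error}]
For a cell $Q$ with children $Q_l$, set
\[
D(Q)=G(Q)-\sum_lG(Q_l)\ge0 .
\]
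These differences telescope over the tree, so $\sum_QD(Q)\le\sqrt{Un}$.

The probability vectors $\pi_l=|Q_l|/|Q|$ and $\pi'_l=\nu(Q_l)/\nu(Q)$ satisfy
\[
\sum_l\big(\sqrt{\pi_l}-\sqrt{\pi'_l}\big)^2=\frac{2D(Q)}{G(Q)}
\qquad\text{and}\qquad
\sum_l\big(\sqrt{\pi_l}+\sqrt{\pi'_l}\big)^2\le4 .
\]
If $p_i$ is a pivot of $Q$, then $r_i/\nu(Q)$ is the sum of $\pi'_l-\pi_l$ over
the children to the left of $p_i$. By the Cauchy--Schwarz inequality,
\[
\frac{|r_i|}{\nu(Q)}\le\frac12\sum_l|\pi_l-\pi'_l|\le\sqrt{2D(Q)/G(Q)} .
\]
Since $u_i\,\nu(Q)=\rho_QG(Q)^2$, this can be written as
\[
\sqrt{u_i|r_i|}\le\big(2D(Q)\big)^{1/4}\big(\rho_Q^{2/3}G(Q)\big)^{3/4}.
\]
A cell has at most two pivots, so H\"older's inequality and Lemma~\ref{lm:cells}
give
\[
\sum_{i\in I}\sqrt{u_i|r_i|}
\le2\Big(2\sum_QD(Q)\Big)^{1/4}\Big(\sum_Q\rho_Q^{2/3}G(Q)\Big)^{3/4}
\le CJ^{1/4}\sqrt{Un}. \qedhere
\]
\end{proof}

\subsection*{Return to the Random Sample}

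Write $T=T(P)$, and suppose that $\P(T\le n/2)>e^{-\sqrt\Phi}$ for some real
$n>0$. The clock is independent of $T$, so Markov's inequality shows that the
event $\mathcal E=\{\Gamma_T<n\}$ has
\[
\P(\mathcal E)\ge\tfrac12e^{-\sqrt\Phi}\ge e^{-2\sqrt\Phi}.
\]
On $\mathcal E$, take the lexicographically first copy of $P$ in
$X_1,\ldots,X_T$, and let $(t_i,x_i)$, $i\in[k]$, be the corresponding points of
$\Pi$.

Let $S$ be a level set of $I$. The expected number of $S$-indexed tuples of
distinct points of $\Pi$ in a Borel subset of $((0,\infty)\times[0,1])^S$ equals
the Lebesgue measure of that subset. Hence, conditionally on $\mathcal E$, the
vector $(t_i,x_i)_{i\in S}$ has a density bounded by $e^{2\sqrt\Phi}$. The same
holds for $(r_i,x_i)_{i\in S}$, because the map \eqref{eq:error} preserves
measure. Propositions~\ref{pr:volume} and \ref{pr:error} then give
\[
cU\le\E\Big[\sum_{i\in I}\sqrt{u_i|r_i|}\ \Big|\ \mathcal E\Big]\le CJ^{1/4}\sqrt{Un}.
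\]
Since $U\ge\Phi/8$ and $J\le C\log(2d)$, we conclude that
$n\ge c'\Phi/\sqrt{\log(2d)}$ for a universal $c'>0$. This proves
Theorem~\ref{th:prophet} with the constant $c'/3$.

\section{Proof of Theorem \ref{th:price} from Theorems \ref{th:online} and
\ref{th:prophet}}\label{se:price}

Every policy has $\tau_k\ge T(P)$, so $\E[T(P)]\le V(P)$. Since $\Phi\ge1$,
Theorem~\ref{th:prophet} gives $\E[T(P)]\ge c\,\Phi/\sqrt{\log(2d(P))}$. Together
with $V(P)\le\Phi$, this proves the upper bound on the price. It remains to
construct $P_m$.

\subsection*{Construction of the Pattern}

We interleave increasing chains of $m$ different lengths. Let $N=8^m$. The labels
are the pairs $(v,q)$ with $1\le v\le N$ and $1\le q<2^m$, numbered in
lexicographic order. We call $v$ the \emph{row} of the label. The label has
\emph{level} $j\in\{1,\ldots,m\}$ if $q$ is an odd multiple of $2^{m-j}$. Each row
is then a complete binary search tree, with $2^{j-1}$ labels at level $j$. For
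$j<m$, the children of a label $(v,q)$ of level $j$ are $(v,q\pm2^{m-j-1})$.

For each $q$ of level $j$, cut the list $(1,q),\ldots,(N,q)$ into $2^j$
consecutive strings of length $\ell_j=N/2^j$, and make each string an increasing
chain. Labels in different strings are incomparable. The resulting pattern $P_m$
is naturally labeled, has fewer than $16^m$ labels, and has range $2^m-1$. It has
$2^{2j-1}$ chains of level $j$, so Theorem~\ref{th:online} gives
\begin{equation}\label{eq:Vm}
V(P_m)\ge\frac12\Phi(P_m)=\frac12\sum_{j=1}^m2^{2j-1}\ell_j^2=\frac{mN^2}4 .
\end{equation}

\subsection*{A Strategy for the Prophet}

The selector pays for the $m$ levels separately. The prophet will instead place
each label near the middle of the time interval left by its ancestors. The
relative displacements are centered, so they accumulate only like $\sqrt m$. Set
\[
\delta=\frac1{2\sqrt m}\qquad\text{and}\qquad A=\frac{4N}\delta=8N\sqrt m ,
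\]
and extend $\Pi$ to a Poisson process of unit intensity on $(0,\infty)^2$.

We treat the labels by increasing level, and within a level from left to right.
When its turn comes, the label $i$ has been given a time interval $Q_i$. For the
root of row $v$ this is $((v-1)A,vA)$. The step for $i$ is as follows.
\begin{enumerate}[1.]
\item Let $W_i$ be the central subinterval of $Q_i$ of length $\delta|Q_i|$. Let
$x_i^-$ be the value chosen for the predecessor of $i$ in its chain, or $0$ if
there is none.
\item Let $K_i$ be the union of the sets $H_{i'}$ already defined for the strict
ancestors $i'$ of $i$ in its row. Choose the lowest point $(t_i,x_i)$ of $\Pi$ in
$W_i\times((x_i^-,\infty)\setminus K_i)$, and set $H_i=(x_i^-,x_i]\setminus K_i$.
\item If $i$ has children, give them the left and right components of
$Q_i\setminus\{t_i\}$.
\end{enumerate}
The times $t_i$ lie in $(0,NA)$ and increase with the label, and the values $x_i$
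increase along each chain. We therefore have a copy of $P_m$ among the original
observations as soon as all the $x_i$ are at most $1$.

\subsection*{Analysis of the Strategy}

The step for $i$ sweeps upward through a region determined by the earlier steps,
and it stops at the first point. It reveals $\Pi$ only on $W_i\times H_i$. The
region to be swept misses everything revealed before. For an ancestor $i'$ this is
because $H_{i'}\subseteq K_i$, and for any other earlier label it is because
$Q_{i'}\cap Q_i=\emptyset$. Each step thus sees a fresh Poisson process. If we
write
\[
t_i=(\text{midpoint of }Q_i)+\tfrac12\delta|Q_i|\,\xi_i
\qquad\text{and}\qquad|H_i|=\frac{\eta_i}{\delta|Q_i|},
\]
then the $\xi_i$ are uniform on $[-1,1]$, the $\eta_i$ are exponential with mean
one, and all of these variables are independent.

For a label $i$ of level $j$ we have
$|Q_i|=2^{1-j}A\prod_{i'}(1\pm\delta\xi_{i'})$, where the product runs over its
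$j-1$ strict ancestors and the signs are deterministic. Since
$\E[(1\pm\delta\xi_{i'})^{-2}]=(1-\delta^2)^{-1}$ and $(1-\delta^2)^m\ge3/4$, we
find
\[
\E\big[|H_i|^2\big]=\frac{2\cdot4^{j-1}}{(4N)^2(1-\delta^2)^{j-1}}
\le\frac1{(4\ell_j)^2}.
\]
Let $Z_i$ be the sum of $|H_{i'}|$ over $i$ and its ancestors. Then
$x_i-x_i^-\le Z_i$, and Minkowski's inequality gives
\[
\E[Z_i^2]^{1/2}\le\sum_{j'=1}^j\frac1{4\ell_{j'}}\le\frac1{2\ell_j}.
\]

The variable $Z_i$ depends only on the $\xi$'s and $\eta$'s of its own row, and
the labels of a chain lie in different rows. Hence the sum of the $Z_i$ over a
chain of level $j$ has mean at most $1/2$ and variance at most $1/(4\ell_j)$. By
Chebyshev's inequality, the chain rises above $1$ with probability at most
$1/\ell_j$. The probability that some chain does so is at most
\[
\sum_{j=1}^m\frac{2^{2j-1}}{\ell_j}=\frac1{2N}\sum_{j=1}^m8^j<\frac47 .
\]

Thus a stretch of clock time of length $NA$ contains a copy of $P_m$ with
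probability at least $3/7$. Disjoint stretches are independent, so
\[
\E[T(P_m)]=\E[\Gamma_{T(P_m)}]\le\tfrac73NA\le19\sqrt m\,N^2 .
\]
Comparison with \eqref{eq:Vm} shows that the price is at least $\sqrt m/76$, and
this finishes the proof of Theorem~\ref{th:price}.

\section{Observations on Scope and Method}\label{se:obs}

The exponential bound in Theorem~\ref{th:prophet} allows the prophet to choose the
pattern in hindsight. Suppose that a copy of any one of at most $e^{\sqrt k}/2$
patterns on $[k]$ is acceptable, and that each of them has $d(P)\le d$. Since
$\Phi\ge k$, a union bound shows that the prophet needs expected time at least
$c\min_P\Phi(P)/\sqrt{\log(2d)}$. A selector who commits in advance to the pattern
with the smallest $\Phi$ therefore pays a price of at most $C\sqrt{\log(2d)}$. For
large $k$ this covers unimodal subsequences, and subsequences with any fixed
number of turns, with $d=1$.

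No such bound holds for arbitrary conditions on the relative order. Let $k$ be
even, and require for each $i\le k/2$ that no selected value lie between the
values of selections $2i-1$ and $2i$. The distances within these pairs sum to at
most $1$. As in \eqref{eq:smallball}, the $i$th distance has mean at least
$1/(4\mu_{2i})$ under any policy, so the selector needs expected time at least
$k^2/16$. The prophet can cut $[0,1]$ into $k$ equal bins and, for each pair in
turn, wait until two new observations fall in the same unused bin. By the birthday
bound this takes expected time $O(k^{3/2})$ in all, so the price is at least
$c\sqrt k$.

The labeling affects the two players differently. By Theorem~\ref{th:online},
relabeling a partial order changes $V$ by at most a constant factor. If we relabel
so that the weights are non-increasing, then the level sets of $[k]$ are initial
segments. We can then use $r_i=t_i-t_{i-1}$, with $t_0=0$, at the end of
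Section~\ref{se:prophet}, and we get $\E[T]\ge c\,\Phi$. Thus the selector's time
for \emph{any} labeling is comparable to the prophet's time for the \emph{worst}
labeling. The patterns $P_m$ show that a good labeling can save the prophet a
factor of order $\sqrt{\log k}$.

The square root has a familiar source. Centered displacements on logarithmically
many scales also govern the matching theorem of \citet{AKT}. Closer to
Section~\ref{se:price} is the work of \citet{GGN}, who use multiscale
constructions to obtain logarithmic gains in last passage percolation. On the
other side, the slopes $\nu(Q)/|Q|$ form a positive martingale along the tree of
cells, and Proposition~\ref{pr:error} is modeled on the weak-type bound of
\citet{Bur} for the square function of such a martingale.

Our universal constants are far from optimal. They say nothing new about the exact
rates for monotone or alternating subsequences, or about the exact worst price for
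permutations, for which \citet{ADT} ask. We have also located $\E[T(P)]$ only
between $c\,\Phi/\sqrt{\log(2d(P))}$ and $\Phi$. Both ends are attained up to
constants, so a formula that gives the order of $\E[T(P)]$ for every pattern would
have to depend on the labeling. Finding one seems a natural next problem.

\end{document}
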